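\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle} \def\ra{\rangle} \def\eps{\varepsilon}
\def\round{\mathop{\rm round}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Rank-Ordered Correlation Patterns as Optimal Single-Event
Indicators for Random Multiplicative Cascade Processes}

\vskip 1cm
\begin{minipage}{125mm}
\begin{center}{\Large Abstract}\end{center}
It is proved that rank-ordered patterns, measured in single events of $N$
particles, identify every probability-conserving random multiplicative cascade
process, with a worst-case resolution that is optimal up to a constant factor.
For binary cascades the splitting function is reconstructed to within
$N^{-1/3}$ in Wasserstein distance, tested against a given model with
resolution $N^{-2/5}$, and compared between two events with resolution
$N^{-7/18}$. The three exponents are found for every splitting number. The
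classification of heavy ion events is discussed.
\end{minipage}
\end{center}
\vskip 1cm

Multifractal fluctuations occur in systems as different as turbulent flows and
multiparticle final states, and they are commonly modelled by random
multiplicative cascades~\cite{BP,MS}. To learn about the dynamics, one has to
tell one cascade from another. In heavy ion collisions this may have to be done
event by event, since different events need not share a mechanism. An event,
however, offers only one realization of the cascade, sampled by finitely many
particles. In this letter we determine how finely cascades can be distinguished
under these conditions, and we construct patterns which reach that limit.

The process is the following. An interval is divided into $\tau\ge2$ bins, each
of these into $\tau$ daughters, and so on indefinitely. Every bin carries an
independent weight vector $(w_1,\dots,w_\tau)$ drawn from the splitting
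function $p$. The probability of a bin is the product of the weights along its
line of descent. We assume probability conservation, $\sum_kw_k=1$, put
$d=\tau-1$, and regard $w=(w_1,\dots,w_d)$ as a point of the simplex
$S\subset\mathbb R^d$. Otherwise $p$ is an arbitrary probability measure on
$S$. An {\it event} consists of $N$ particles placed independently in one
realization: a particle in a bin enters its $k$-th daughter with probability
$w_k$. The bins are known, and only the particles are observed. Finite depth
and non-conserving cascades are discussed at the end.

What do the existing measures leave open? Wu, Wang, Bai, Liao and Liu~\cite{Wu}
separated the $\alpha$, $p$ and $c$ models by the fixed-to-arbitrary bin and
neighboring bin patterns. These are averages over events, and they depend on a
symmetric binary splitting function only through the two numbers
$A={\rm var}(\ln w_1)$ and $B={\rm cov}(\ln w_1,\ln w_2)$. Hence they cannot
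identify a general cascade. For instance, by Carath\'eodory's theorem the
averages $\la\ln w_1\ra$, $\la\ln^2w_1\ra$ and $\la\ln w_1\ln w_2\ra$ of the
$c$ model are reproduced by a mixture of at most four $p$-model splitting
functions, which then has the same patterns. The single-event version proposed
in~\cite{Wu} requires nonempty bins and comes with no error estimate.

Cumulants of all orders do determine the splitting function~\cite{GEL}, and
factorial correlators remove the counting noise~\cite{BC}, but both again need
an ensemble. Estimators from one realization~\cite{OW,RSGW} start from the bin
masses themselves, and those for fragmentation chains~\cite{HK} from measured
fragment sizes. The closest results with counting noise concern independent
binomial observations with a common number of trials. There both
estimation~\cite{TKV} and testing against a given model~\cite{KWB} have been
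studied, and testing was found to be as hard as estimation in the worst case.
To our knowledge the attainable resolution for a cascade event has not been
determined. It turns out to depend on the question asked.

We compare splitting functions by the Wasserstein distance
\begin{equation}
W(p,q)=\sup\Bigl\{\int f\,d(p-q):\ |f(w)-f(w')|\le|w-w'|\Bigr\},
\end{equation}
which applies equally to discrete and continuous weights and vanishes only for
$p=q$. Allowing all methods of analysis, including randomized ones, we define
three resolutions.
\begin{itemize}
\item[(1)] {\it Reconstruction.} $\eps_{\rm rec}$ is the infimum of
$\sup_p\la W(\hat p,p)\ra$ over all estimates $\hat p$ from one event.
\item[(2)] {\it Testing a model.} $\eps_{\rm mod}$ is the infimum of the $\eps$
such that, for every given $q$, some test on one event decides between $p=q$
and $W(p,q)\ge\eps$ with error probability always at most $1/3$.
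\item[(3)] {\it Comparing two events.} $\eps_{\rm cmp}$ is the corresponding
infimum for a test which receives two independent events, produced by $p$ and
by $q$, and knows neither splitting function.
\end{itemize}
The symbols $\lesssim$ and $\asymp$ denote bounds, for large $N$, up to
positive factors depending only on $\tau$. Our result is that {\it for every
$\tau=d+1\ge2$,}
\begin{equation}\label{main}
\eps_{\rm rec}\asymp N^{-\frac1{d+2}},\qquad
\eps_{\rm mod}\asymp N^{-\frac2{d+4}},\qquad
\eps_{\rm cmp}\asymp N^{-\frac{3d+4}{2(d+2)^2}} .
\end{equation}
{\it The same holds if only symmetric splitting functions are admitted.} For
binary cascades the exponents are $1/3$, $2/5$ and $7/18$.

The patterns are obtained by ordering the bins according to their population.
To {\it open} a bin means to look at which daughter each of its particles
enters. We open the initial interval first, and afterwards always the most
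populated unopened daughter of an opened bin, breaking ties from the left. The
$m$-th bin opened has rank $m$ and population $n_m$. The sequence $n_m$ is
non-increasing. Just before the $m$-th opening the $N$ particles are shared by
$1+d(m-1)$ candidate bins, so in every event
\begin{equation}\label{rank}
n_m\ge N/(dm).
\end{equation}
Fix in advance integers $0\le r_m\le N/(dm)$, and select $r_m$ particles at
random from the bin of rank $m$. The choice of this bin does not involve its
own weights. Given all earlier openings, the selected particles therefore make
$r_m$ independent trials with a fresh $w$ drawn from $p$. This conditional law
does not depend on the past. Thus {\it the daughter counts of the selected
particles at different ranks are exactly independent}, although the bins are
nested and share particles.

To examine a splitting at an integer resolution $L$, select $L^2$ particles,
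let $a=(a_1,\dots,a_d)$ be their counts in the first $d$ daughters, and put
\begin{equation}\label{Y}
Y=\round(a/L+U)\in\{-1,\dots,L+1\}^d .
\end{equation}
Here the coordinates of $U$ are independent, each being a sum of two
independent uniform numbers in $[-\frac12,\frac12]$. Let $p_L$ be the law of
$Y$, and let $M=\lfloor N/(4dL^2)\rfloor$. The ranks $2,4,\dots,2M$ supply
independent values $Y_1,\dots,Y_M$ with law $p_L$. Their normalized histogram
$\hat p_L$, as a function of $L$, is our first pattern. Given also values
$Y'_k$ from a second event or from a model, our second pattern is the
correlation between different ranks,
\begin{equation}\label{F}
F_L=\frac1{M(M-1)}\sum_{k\ne l}\sum_i\frac{Z_k(i)Z_l(i)}{s_i},\qquad
Z_k(i)=\delta_{Y_k,i}-\delta_{Y'_k,i}.
\end{equation}
The normalizations $s_i\ge1$ will be specified below. Empty bins cause no
difficulty in either pattern.

We first show that the laws $p_L$ control the distance $W$, and deduce the
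three upper bounds in Eq.~(\ref{main}). Then we prove that no analysis can do
better, and finally we turn to extensions and applications. Several tools come
from statistics: the multiscale treatment of $W$~\cite{DoBa}, quadratic tests
with normalizations learned from a sample~\cite{CDVV,DK}, moment
matching~\cite{TKV,KWB}, random sign perturbations~\cite{Pan,Tsy}, and the
masking of a difference by common heavy components~\cite{Batu}. What has to be
added is the reduction of a cascade event to independent observations, in both
directions, and the joint treatment of their different resolutions.

The basic inequality is the following. {\it There is an integer
$\Lambda=\Lambda(d)\ge2$ such that, for all $p,q$ and all $R\ge1$,}
\begin{equation}\label{multi}
W(p,q)\lesssim\sum_{L\le R}\frac{\|p_L-q_L\|_1}{L}+\frac1R .
\end{equation}
Here and below, sums over $L$ run through $1,\Lambda,\Lambda^2,\dots$.

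To prove it, write $\|f''\|$ for the largest supremum norm of a second partial
derivative of $f$, and let $T_Lf(w)=\la f(Y/L)\,|\,w\ra$. For $f$ defined on
$\mathbb R^d$ we have, on $S$,
\begin{equation}\label{T}
|T_Lf-f|\lesssim L^{-2}\|f''\|,\qquad \|(T_Lf)''\|\le\|f''\|.
\end{equation}
Indeed, the randomized rounding in Eq.~(\ref{Y}) is unbiased, so $Y/L$ has mean
$w$ and variance $\lesssim L^{-2}$, and Taylor's formula gives the first bound.
For the second, the rounding sends a coordinate $x$ to the integer $i$ with
probability $\varphi(x-i)$, where $\varphi$ is the threefold convolution of the
uniform density. Each differentiation replaces one uniform factor by a unit
difference. After summation by parts, the second derivatives of
$g(x)=\la f(\round(Lx+U)/L)\ra$ are thus averages of second difference
quotients of $f$, and $\|g''\|\le\|f''\|$. Finally, with $n=L^2$, we have
$T_Lf=\la g(a/n)\ra$ and
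\[
\partial_k\partial_lT_Lf=n(n-1)\la\Delta_k\Delta_l\,g(a'/n)\ra ,
\]
where $a'$ counts $n-2$ trials and $\Delta_k$ is the difference with step $1/n$
in direction $k$. (For $n=1$ the left side is zero.) This gives Eq.~(\ref{T}).

Now let $G_L\le2$ be the supremum of $\int f\,d(p-q)$ over functions on $S$
with $|f|\le1$ and $\|f''\|\le L^2$. Stein's extension operator for a Lipschitz
domain is bounded both on $L^\infty$ and on the Sobolev space
$W^{2,\infty}$~\cite{Stein}. Hence such an $f$ extends to $\mathbb R^d$ with
$|f|\lesssim1$ and $\|f''\|\lesssim L^2$. Write $f=T_{\Lambda L}f+r$ on $S$.
The first term contributes $\lesssim\|p_{\Lambda L}-q_{\Lambda L}\|_1$ to the
integral. By Eq.~(\ref{T}), $|r|\lesssim\Lambda^{-2}$ and
$\|r''\|\lesssim\Lambda^{-2}(\Lambda L)^2$. Therefore
\[
G_L\le C_0\|p_{\Lambda L}-q_{\Lambda L}\|_1+C_0\Lambda^{-2}G_{\Lambda L},
\]
with $C_0$ independent of $\Lambda$. Fix $\Lambda\ge2C_0$, divide by $L$ and
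sum. The last term is absorbed on the left, which gives
$\sum_LG_L/L\lesssim\sum_L\|p_L-q_L\|_1/L$.

A function $f$ with Lipschitz constant one and $f(0)=0$ has mollifications
$f_L$ with $|f-f_L|\le1/L$ and $\|f_L''\|\lesssim L$. The expansion
$f=f_1+\sum_L(f_{\Lambda L}-f_L)$ shows that $W\lesssim\sum_LG_L/L$. Using
$\|p_L-q_L\|_1\le2$ for $L>R$, we obtain Eq.~(\ref{multi}).

The reconstruction follows at once. Take $R=N^{1/(d+2)}$, and let $\hat p$ be a
splitting function $q$ minimizing $\sum_{L\le R}\|q_L-\hat p_L\|_1/L$. The
Cauchy--Schwarz inequality gives
$\la\|\hat p_L-p_L\|_1\ra\le[(L+3)^d/M]^{1/2}$. By Eq.~(\ref{multi}) and the
triangle inequality,
\[
\la W(\hat p,p)\ra\lesssim\sum_{L\le R}(L^d/N)^{1/2}+1/R\lesssim N^{-1/(d+2)}.
\]

For the two tests, suppose that the $s_i$ are independent of the samples in
Eq.~(\ref{F}) and satisfy $\sum_is_i\lesssim L^d$. Condition on them, and put
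\[
D_L^2=\sum_i\frac{[p_L(i)-q_L(i)]^2}{s_i},\qquad
b_L^2=\sum_i\frac{q_L(i)^2}{s_i},\qquad
\eta_L=\sqrt{\frac{b_L}M}+\frac1M .
\]
Then $\la F_L\ra=D_L^2$ and $\|p_L-q_L\|_1\lesssim L^{d/2}D_L$. Only terms of
Eq.~(\ref{F}) which share one or two ranks are correlated, so
\begin{align*}
{\rm var}\,F_L&\lesssim\frac1M\sum_i\frac{(p_L+q_L)(p_L-q_L)^2}{s_i^2}
+\frac1{M^2}\sum_i\frac{(p_L+q_L)^2}{s_i^2}\\
&\lesssim\frac{(b_L+D_L)D_L^2}{M}+\frac{(b_L+D_L)^2}{M^2}.
\end{align*}
In the last step we used $s_i\ge1$, which bounds the Euclidean norm of the
vector $(p_L+q_L)/s$, and hence each of its entries, by $2b_L+D_L$.

Write $x_+=\max(x,0)$ and $\hat D_L=\sqrt{(F_L)_+}$. We claim that
\begin{equation}\label{dev}
\la\hat D_L\ra\lesssim\eta_L\ \ \hbox{if }p=q,\qquad
\la(\tfrac12D_L-\hat D_L)_+\ra\lesssim\eta_L\ \ \hbox{always}.
\end{equation}
The first bound follows from $\la\hat D_L\ra\le({\rm var}\,F_L)^{1/4}$. The
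second is trivial when $D_L\le\eta_L$. Otherwise
${\rm var}\,F_L\lesssim D_L^3\eta_L$, and Chebyshev's inequality gives
$\Pr(F_L<D_L^2/4)\lesssim\eta_L/D_L$, which proves it.

The test statistic is
\begin{equation}\label{stat}
{\cal T}=\sum_{L\le R}L^{d/2-1}\hat D_L .
\end{equation}
Its noise level, now averaged also over the $s_i$, is
\begin{equation}\label{noise}
{\cal E}=\sum_{L\le R}L^{d/2-1}\la\eta_L\ra
\lesssim\sum_{L\le R}\Bigl(\frac{L^d\la b_L\ra}{N}\Bigr)^{1/2}
+\frac{R^{d/2+1}}N .
\end{equation}
Suppose that ${\cal E}\lesssim1/R$. For $p=q$, Eq.~(\ref{dev}) and Markov's
inequality give a constant $t$ such that ${\cal T}\le t/R$ with probability at
least $2/3$. For arbitrary $p,q$, Eqs.~(\ref{multi}) and (\ref{dev}) give
$W(p,q)\lesssim{\cal T}+1/R$ with probability at least $2/3$. Hence the rule
``declare $p\ne q$ when ${\cal T}>t/R$'' has resolution $\lesssim1/R$. We shall
always have $R\le N^{2/(d+4)}$, so that $M\asymp N/L^2$ is large and the last
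term in Eq.~(\ref{noise}) is at most $1/R$.

When $q$ is a given model, generate the $Y'_k$ from it and take
$s_i=1+L^dq_L(i)$. Then $b_L\le L^{-d/2}$, and the sum in Eq.~(\ref{noise}) is
$\lesssim(R^{d/2}/N)^{1/2}$. The choice $R=N^{2/(d+4)}$ proves the upper bound
on $\eps_{\rm mod}$.

When $q$ is unknown, the $s_i$ are learned at a coarser resolution from the odd
ranks of the second event. Put $K=\lfloor(N/4d)^{1/(d+2)}\rfloor$ and
$k=\min(L,K)$. By Eq.~(\ref{rank}), the first $k^d$ odd ranks supply
independent values of $Y$ at resolution $k$, independent also of the samples in
$F_L$. Displace each by an independent $z\in\mathbb Z^d$, drawn with
probability proportional to $e^{-|z|}$, and call the results $X_l$. With
$j(i)=\lfloor ki/L\rfloor$ taken coordinatewise, define
\[
s_i=1+\#\{l:\ X_l=j(i)\}.
\]
Each value of $j$ has at most $(2L/k)^d$ preimages, so
$\sum_is_i\lesssim L^d$.

Hoeffding's inequality gives $\la e^{|Y-Lw|}\,|\,w\ra\lesssim1$ at every
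resolution $L$. Markov's inequality for the first bound below, and Jensen's for
the second, then yield
\[
\Pr(j(Y')=j\,|\,w)\lesssim e^{-|j-kw|}\lesssim\Pr(X=j\,|\,w).
\]
Integrating over $q$ gives $\Pr(j(Y')=j)\lesssim\Pr(X=j)$. A binomial variable
$\xi$ satisfies $\la1/(1+\xi)\ra\le1/\la\xi\ra$, and so
\[
\la b_L^2\ra\le\sum_j\frac{\Pr(j(Y')=j)^2}{k^d\Pr(X=j)}\lesssim k^{-d}.
\]
For $R\ge K$ the sum in Eq.~(\ref{noise}) is therefore
$\lesssim(R^dK^{-d/2}/N)^{1/2}$. This equals $1/R$ when
\begin{equation}\label{balance}
R^{d+2}=NK^{d/2},\qquad\hbox{that is,}\qquad
R\asymp N^{\frac{3d+4}{2(d+2)^2}} .
\end{equation}
This $R$ lies between $K$ and $N^{2/(d+4)}$ for large $N$. All three upper
bounds are proved.

We now show that no other use of the particles can do better. Fix a closed cube
$Q$ in the region $0<w_1<\dots<w_\tau$, and let $w_*<1$ be the largest weight
on $Q$. In each argument below, all splitting functions are supported on $Q$
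and have one common, known mean $\bar w$.

The first step is a converse of Eq.~(\ref{rank}). Let ${\cal N}(n)$ be the
number of bins, in all generations, holding at least $n$ particles. There is a
constant $C_1$ such that, with probability at least $0.995$,
\begin{equation}\label{count}
{\cal N}(n)\le C_1N/n\qquad\hbox{for all }n\ge2.
\end{equation}
To see this, fix the weights. Bins with probability in $(w_*x,x]$ are disjoint,
so there are at most $1/(w_*x)$ of them. Summing over geometric ranges, we find
that $\lesssim1/x$ bins have probability above $x$, and that the squared
probabilities of all other bins add up to $\lesssim x$. Take $x=n/(2eN)$. A bin
of probability $\mu\le x$ holds at least $n$ particles with probability at most
$(eN\mu/n)^n\le2^{-n}(\mu/x)^2$. The expected number of such bins is thus
$\lesssim2^{-n}N/n$. Markov's inequality, summed over $n$, gives
Eq.~(\ref{count}).

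Call a sequence $y\in\{1,\dots,\tau\}^n$ a {\it record} of length $n$, and put
$P(y|w)=\prod_lw_{y_l}$. For a measure $\nu$ on $Q$, define a measure on the
records of lengths $n=2,4,8,\dots$ by
\begin{equation}
\Gamma\nu(y)=\frac{C_2N}{n}\int P(y|w)\,\nu(dw),\qquad C_2=\max(2C_1,1600).
\end{equation}
{\it An event can be simulated, with error at most $0.01$ in total variation,
from $\bar w$ and a Poisson process of records with intensity $\Gamma p$.}

Indeed, for $n$ a power of two, the number of records of length at least $n$ is
Poisson with mean $2C_2N/n$. By Chebyshev's inequality it is at least half its
mean for all such $n<2N$, except with probability $8/C_2\le0.005$. There are
then at least $C_1N/n$ records of length at least $n$, for every integer
$2\le n\le N$. Order the records by decreasing length, with ties broken at
random. As long as $n_m\ge2$, let the first $n_m$ entries of the $m$-th record
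direct the particles in the bin of rank $m$. Once all particles are alone, move
them independently with probabilities $\bar w$. If every record were prolonged
indefinitely with its own $w$, and further records were appended, this would
produce an exact event. Whenever that event obeys Eq.~(\ref{count}), we have
$m\le{\cal N}(n_m)\le C_1N/n_m$, and nothing added is used. This proves the
statement, and it remains to bound the information in the Poisson process.

The second step is that short records are insensitive to fine structure.
Consider a subcube of $Q$ with side $\ell$, and call a record {\it short} if
$n\le\ell^{-2}$. For any probability measure the other records have total
intensity $\lesssim N\ell^2$. Call a signed measure on the subcube {\it
balanced} if it has total variation norm at most two and annihilates all
polynomials of degree at most two. {\it There is a single measure $\Omega$ such
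that, for every balanced $\nu$,}
\begin{equation}\label{env}
|\Gamma\nu|\le\Omega\ \hbox{ on short records},\qquad
\sum_y\Omega(y)\lesssim N\ell^2 .
\end{equation}
To construct it, let $w^0$ be the center of the subcube and write
\[
P(y|w)=P(y|w^0)\prod_{l=1}^n\bigl[1+(w-w^0)\cdot\xi(y_l)\bigr],\qquad
\xi_k(y_l)=\frac{\delta_{y_l,k}}{w^0_k}-\frac{\delta_{y_l,\tau}}{w^0_\tau}.
\]
Terms of degree at most two in $w-w^0$ vanish on integration against $\nu$. On
short records we may therefore take
\[
\Omega(y)=\frac{2C_2N}nP(y|w^0)\sum_{r\ge3}\ell^r\sum_{k_1,\dots,k_r}
\Bigl|\sum_{l_1<\dots<l_r}\xi_{k_1}(y_{l_1})\cdots\xi_{k_r}(y_{l_r})\Bigr| .
\]
Under $P(\cdot|w^0)$ the vectors $\xi(y_l)$ are independent, bounded and
centered, so the terms of the innermost sum are orthogonal. The mass of
$\Omega$ at length $n$ is thus
$\lesssim(N/n)\sum_{r\ge3}(C\ell\sqrt n)^r/\sqrt{r!}\lesssim N\ell^3\sqrt n$,
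with $C=C(\tau)$. Summing over powers of two up to $\ell^{-2}$ gives
Eq.~(\ref{env}).

Now divide $Q$ into $L^d$ equal cubic {\it cells}, where $L$ is a large integer
to be chosen. At the same relative positions inside each cell $i$, take four
equally spaced collinear points $x_0,\dots,x_3$, and put
\[
\pi_i^+=\tfrac14\delta_{x_0}+\tfrac34\delta_{x_2},\qquad
\pi_i^-=\tfrac34\delta_{x_1}+\tfrac14\delta_{x_3},\qquad
\pi_i=\tfrac12(\pi_i^++\pi_i^-).
\]
The difference $\pi_i^+-\pi_i^-$ is balanced. For signs $\sigma=(\sigma_i)$ let
$p^\sigma=L^{-d}\sum_i\pi_i^{\sigma_i}$, and let $\bar p=L^{-d}\sum_i\pi_i$.
All the points used are $\gtrsim1/L$ apart, and hence
\begin{equation}\label{sep}
W(p^\sigma,p^{\sigma'})\gtrsim L^{-d-1}\#\{i:\sigma_i\ne\sigma'_i\},\qquad
W(p^\sigma,\bar p)\gtrsim1/L .
\end{equation}
Subtract from the two measures $L^{-d}\Gamma\pi_i^\pm$ their pointwise minimum,
and call the remainders $\Phi_i^\pm$. By Eq.~(\ref{env}) and the bound on long
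records, their masses are at most
\[
I=C_3NL^{-d-2}
\]
for a constant $C_3$. Records from the common minimum can be generated without
any data. Those from $\Phi_i^\pm$ can be generated from a Poisson number, with
mean $I$, of {\it flags} $(i,\pm)$: a flag becomes the record $y$ with
probability $\Phi_i^\pm(y)/I$ and is otherwise discarded. It is therefore
enough to consider an observer who sees the flags.

For reconstruction, take independent fair signs and $L\asymp N^{1/(d+2)}$ with
$I\le1$. A cell has no flag with probability $e^{-I}$. Thus any guess of
$\sigma$ from an event has an expected fraction of wrong signs at least
$1/(2e)-0.01$. Apply this to the signs of the $p^{\sigma'}$ nearest to an
estimate $\hat p$. Equation~(\ref{sep}) and the triangle inequality give
$\eps_{\rm rec}\gtrsim N^{-1/(d+2)}$.

For the model test, take $q=\bar p$. Under $q$ the flags in a cell have
independent fair signs, whereas under a random $p^\sigma$ they share one fair
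sign. Under $q$, the mean squared likelihood ratio for one cell is
\[
e^{-I}\Bigl(1+\sum_{r\ge1}2^{r-1}I^r/r!\Bigr)=\cosh I .
\]
For all cells together it is at most $\exp(L^dI^2/2)$. This is arbitrarily
close to one when $L$ is a sufficiently large multiple of $N^{2/(d+4)}$. The
two laws of the event then differ by less than $1/3$ in total variation, so the
two error probabilities cannot both be at most $1/3$. By Eq.~(\ref{sep}),
$\eps_{\rm mod}\gtrsim N^{-2/(d+4)}$.

The comparison of two events requires a further construction. We add to both
splitting functions the same narrow peaks, at positions which the events cannot
locate. Group the cells into $K^d$ cubic {\it blocks} of $V=(L/K)^d$ cells
each. Here $K$ is a large multiple of $N^{1/(d+2)}$, rounded to an integer, and
$K$ divides $L$. Let $u$ be the uniform probability measure on a block. For a
cell $i$ of this block, let $g_i$ be the polynomial of degree at most two for
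which $g_iu$ has the same moments up to order two as $\pi_i$. Rescaling the
block to the unit cube and expanding in orthonormal polynomials shows that
$|g_i|\le1/c_0$ on the block, for some $c_0=c_0(d)\in(0,1]$. Then
\[
h_i=c_0\pi_i+(1-c_0g_i)u
\]
is a probability measure with a peak in cell $i$, and $h_i-u$ is balanced on
the block. We claim that
\begin{equation}\label{dec}
K^{-d}\Gamma h_i=\Theta+\tfrac12c_0V(\Phi_i^++\Phi_i^-)+\Psi_i ,
\end{equation}
where $\Theta\ge0$ depends only on the block, and $\Psi_i\ge0$ has mass at most
$\kappa=C_4NK^{-d-2}$ for a constant $C_4$.

Indeed, $\Theta_i=K^{-d}\Gamma h_i-\frac12c_0V(\Phi_i^++\Phi_i^-)$ is
nonnegative because $h_i\ge c_0\pi_i$. Moreover,
$V(\Phi_i^++\Phi_i^-)=K^{-d}|\Gamma(\pi_i^+-\pi_i^-)|$. Equation~(\ref{env})
for the block, applied to $h_i-u$ and to $\pi_i^+-\pi_i^-$, gives
$|\Theta_i-K^{-d}\Gamma u|\le2K^{-d}\Omega$ on short records. Take
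$\Theta=K^{-d}(\Gamma u-2\Omega)_+$ on these records and $\Theta=0$ on the
others. Then $\Psi_i=\Theta_i-\Theta$ lies between $0$ and $4K^{-d}\Omega$ on
short records, and has mass $\lesssim NK^{-d-2}$ on long ones. This proves
Eq.~(\ref{dec}).

In every block choose independent uniform cells $i_1,i_2,\dots$, and take
independent fair signs $\sigma$. For $\theta=\pm1$ set
\begin{equation}
h=K^{-d}\sum_{\rm blocks}\ \sum_{t\ge1}2^{-t}h_{i_t},\qquad
p=\tfrac12(p^\sigma+h),\qquad q=\tfrac12(p^{\theta\sigma}+h).
\end{equation}
The means of $p$ and $q$ do not depend on these choices. For $\theta=1$ we have
$p=q$, and for $\theta=-1$ we have $W(p,q)\gtrsim1/L$. By Eq.~(\ref{dec}), the
records of each event can be generated from the following Poisson data, which
are independent once $\sigma$ and the $i_t$ are fixed.
\begin{itemize}
\item[(a)] Flags with mean number $I/2$ in each cell $i$. Their sign is
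$\sigma_i$ for the first event and $\theta\sigma_i$ for the second.
\item[(b)] For each peak $t$ of a block, flags in cell $i_t$ with independent
fair signs and mean number $\lambda_t=c_02^{-t-1}VI$.
\item[(c)] For each peak $t$, messages disclosing $(t,i_t)$, with mean number
$2^{-t-1}\kappa$. These generate the records of $\Psi_{i_t}$.
\end{itemize}
A flag shows its event, cell and sign. Its origin in (a) or (b) is not needed
for the simulation and is not shown. Both $VI$ and $\kappa$ are
$\lesssim NK^{-d-2}$. We fix the multiple in $K$ so large that each peak is
{\it silent}, producing nothing in either event, with probability at least
$15/16$.

Different blocks are independent, so consider one of them. Let $P_\theta$ be
the law of the data (a) of both events, averaged over $\sigma$, and put
$\bar P=\frac12(P_++P_-)$. Let $H$ be the law of (b) and (c), averaged over the
$i_t$. The observed law is $P_\theta*H$, where $*$ denotes independent
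superposition. A {\it pair} will mean two flags in the same cell, one from each
event. Let $\Pi$ be the uniform law on the $4V$ possible pairs. We need two
bounds,
\begin{equation}\label{two}
|P_+-P_-|\le2VI^2\,\bar P*\Pi,\qquad
\sum\frac{(H*\Pi)^2}{H}\lesssim\frac1{(VI)^2},
\end{equation}
where the sum runs over configurations.

For the first bound, a configuration containing no pair has the same
probability for both $\theta$. One sees this by reversing $\sigma_i$ in the
cells flagged by the second event. If a configuration $\omega$ contains a pair,
remove it to get $\omega'$. For each $\sigma$ and $\theta$, the Poisson
probability of $\omega$ is at most $(I/2)^2$ times that of $\omega'$. Hence
$|P_+-P_-|(\omega)\le\frac12I^2\bar P(\omega')$, while
$\bar P(\omega')\le4V(\bar P*\Pi)(\omega)$.

For the second bound, let $O_1,O_2,\dots$ be the independent outputs of the
peaks. Replacing the first silent output by a pair drawn from $\Pi$ changes the
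law of their superposition from $H$ to $H*\Pi$. The probability that $O_t$ is
exactly a given pair equals $\lambda_t^2/(4V)$ times the probability that it is
silent. The modified sequence therefore has density
\[
\sum_{t\ge1}\lambda_t^{-2}\,
{\bf 1}\{O_t\hbox{ is a pair, and none of }O_1,\dots,O_{t-1}\hbox{ is silent}\}
\]
with respect to the original one. The event in the $t$-th term has probability
at most $\lambda_t^2\,16^{-(t-1)}$. By the triangle inequality, the root mean
square of the density is at most
$\sum_t\lambda_t^{-1}4^{-(t-1)}\lesssim1/(VI)$. Passing to the superposition
replaces the density by a conditional average, which cannot increase its mean
square. This proves Eq.~(\ref{two}).

For the same reason, further superposition with $\bar P$ cannot increase the
sum in Eq.~(\ref{two}). Consequently
\[
\sum\frac{(P_+*H-P_-*H)^2}{\bar P*H}
\le4V^2I^4\sum\frac{(\bar P*H*\Pi)^2}{\bar P*H}\lesssim I^2 .
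\]
The left side bounds the squared Hellinger distance, which is subadditive over
independent blocks and in turn bounds the squared total variation~\cite{Tsy}.
The two laws of the pair of events thus differ in total variation by at most
$0.04$, from the simulations, plus a term
\[
\lesssim K^{d/2}I\asymp NK^{d/2}L^{-d-2}.
\]
Take $L$ to be a large multiple of $(NK^{d/2})^{1/(d+2)}$, rounded up to a
multiple of $K$. The total is then below $1/3$, so
$\eps_{\rm cmp}\gtrsim1/L$. This matches Eq.~(\ref{balance}).

To treat symmetric splitting functions, permute the daughters of every bin
independently and uniformly. This turns an event from $p$ into an event from
its symmetrization, without using $p$. The images of $Q$ under the permutations
are disjoint, so the separations in Eq.~(\ref{sep}) persist. All three lower
bounds carry over, and the proof of Eq.~(\ref{main}) is complete.

The infinite depth of the cascade is only a convenience. Our patterns use only
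bins holding at least two particles, and the probability that such a bin exists
in generation $J$ is at most $N^2\la\sum_kw_k^2\ra^J$. The upper bounds
therefore hold with $J$ resolved steps as soon as
$\la\sum_kw_k^2\ra^J\le N^{-3}$. The lower bounds hold for every $J$. If the
weights stay above a known positive number, the logarithms in $A$ and $B$ are
Lipschitz functions, so the reconstruction also recovers both patterns
of~\cite{Wu} from one event.

Probability conservation, on the other hand, cannot simply be dropped. Let
$w_1,w_2$ be independent and uniform on $[0,1]$. The limiting total mass $Z$
then has a gamma law of shape two~\cite{JGL}, so the masses $w_1Z_1$ and
$w_2Z_2$ of the two halves are independent exponentials. The share of the left
half is uniform and independent of their sum. By induction upwards from any
generation, the shares in all bins are independent and uniform. After
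normalization, this cascade gives exactly the same events as the $c$ model with
$\gamma=1$.

The three models of~\cite{Wu} can nevertheless be separated in one event. Their
weights are $(1\pm\alpha)/2$, chosen independently, for the $\alpha$ model;
$(1\pm\beta)/2$ with sum one for the $p$ model; and uniform on
$[(1-\gamma)/2,(1+\gamma)/2]$ with sum one for the $c$ model. Take
$0<\alpha,\beta<1$ and $0<\gamma\le1$. In all three cases $\la Z\ra=1$, and
$\la Z^2\ra$ and $\la1/Z\ra$ are finite~\cite{KP}. Let $x$ be the share of the
left half, and define a law $\nu$ by $\int f\,d\nu=\la Zf(x)\ra$. Form the
histogram of the observed left shares in generation $J$, weighting each bin by
its fraction of the particles. It converges to $\nu$ in probability when
$J\to\infty$ and $2^J/N\to0$.

Indeed, let $\mu_v$ be the product of the weights above bin $v$. The pairs
$(Z_v,x_v)$ in one generation are independent copies of $(Z,x)$, independent of
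the $\mu_v$. For Lipschitz $f$, the sum $\sum_v\mu_vZ_v[f(x_v)-\int f\,d\nu]$
thus has mean zero and variance $O(\la w_1^2+w_2^2\ra^J)\to0$. Since
$(a+b)f(a/(a+b))$ is Lipschitz in $a,b\ge0$, replacing normalized masses by
particle fractions costs $O(\sqrt{2^J/N})$ on average. Now $\nu$ has two atoms
for the $p$ model and is uniform for the $c$ model. For the $\alpha$ model $Z$
is unbounded, since any number of generations may carry only the larger weight.
The support of $\nu$ then reaches zero, while
$\int d\nu/x=\la Z^2/(w_1Z_1)\ra<\infty$. No $p$ or $c$ model has both
properties. We claim no optimal rate for this last, non-conserving case.

For the classification of heavy ion events envisaged in~\cite{Wu}, the relevant
quantity is $\eps_{\rm cmp}$, because neither the ordinary mechanism nor an
exceptional one is known beforehand. Within conserving binary cascades,
Eq.~(\ref{stat}) detects any difference of size $\eps$ between two events with
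a multiplicity of order $\eps^{-18/7}$. Reconstructing the two mechanisms takes
order $\eps^{-3}$, and a trusted reference model lowers the requirement to
$\eps^{-5/2}$. These are worst-case asymptotic statements for known bin
boundaries. We have not optimized the constants or studied the performance at
experimental multiplicities.

To summarize, ordering the bins by population extracts exactly independent
observations of the splitting function from a single event. The resulting
patterns distinguish all probability-conserving cascades with a given splitting
number, whereas the two-point logarithmic patterns see only two cumulants.
Reconstruction, model testing and comparison of events obey the three different
power laws of Eq.~(\ref{main}), and no correlation measure of any order can
improve on them by more than a constant factor.

\end{document}
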